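# Hypergraph duality in ETH-optimal space, and short certificates with shallow verifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide hypergraph duality in deterministic space $O(\log^{3/2}N/\sqrt{\log\log N})$. The best previous bound was $O(\log^2N)$, and the new bound is optimal under the Exponential Time Hypothesis. We also show that non-duality has $O(\log^{3/2}N)$-bit certificates checkable in $\mathrm{NC}^1$, and $O(\log^2N/\log\log N)$-bit certificates checkable in first-order logic without counting. The last result answers a question of Gottlob and Malizia.

## 1. Known and new results

DUAL asks whether two simple hypergraphs $\mathcal G,\mathcal H$ on a vertex set $V$ are dual, that is, whether $\mathcal H$ consists of the minimal transversals of $\mathcal G$. As in [GM], the input is an ordered incidence structure. Logarithms have base 2. Put
$$N=|V|+|\mathcal G|+|\mathcal H|,\qquad \Phi(N)=\frac{\log^{3/2}N}{\sqrt{\log\log N}}.$$

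The class $\mathrm{GC}(g,\mathcal C)$ consists of the problems decided by guessing $O(g)$ bits, appending them to the input, and running a verifier in $\mathcal C$. Here $\mathrm{NC}^1$ is logspace-uniform. By $\mathrm{AC}^0$ we mean first-order logic with order and BIT, which equals logtime-uniform $\mathrm{AC}^0$ [BIS].

### Previous results

- Fredman and Khachiyan [FK] solved DUAL in time $N^{O(\log N/\log\log N)}$. Eiter, Gottlob and Makino [EGM] placed co-DUAL in $\mathrm{GC}(\log^2N/\log\log N,\mathrm P)$.
- Gottlob [Go] proved $\mathrm{DUAL}\in\mathrm{DSPACE}[\log^2N]$. The main theorem of Gottlob and Malizia [GM] strengthens this to $\text{co-DUAL}\in\mathrm{GC}(\log^2N,\mathrm{TC}^0)$. They asked whether counting can be removed from the check without guessing more bits.
- Kobayashi, Kurita and Wasa [KKW] showed that the Exponential Time Hypothesis (ETH) rules out time $2^{o(\Phi(N))}$.
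- Elbassioni, Gajjala and Ray [EGR] achieved time $2^{O(\Phi(N))}$ with polynomial space, and proved $\text{co-DUAL}\in\mathrm{GC}(\Phi,\mathrm P)$. They state that they claim no improvement over the verifier or space bounds of [GM].

### New results

**Theorem 1.** $\text{co-DUAL}\in\mathrm{GC}(\Phi,\mathrm{DSPACE}[\log^{1.45}N])$. Consequently,
$$\mathrm{DUAL}\in\mathrm{DSPACE}\big[\log^{3/2}N/\sqrt{\log\log N}\,\big].$$
Suppose that every edge of $\mathcal G$ meets every edge of $\mathcal H$. Then the same space suffices to output a transversal of $\mathcal G$ containing no edge of $\mathcal H$, if one exists.

**Theorem 2.** $\text{co-DUAL}\in\mathrm{GC}(\log^{3/2}N,\mathrm{NC}^1)\subseteq\mathrm{GC}(\log^{3/2}N,\mathrm{LOGSPACE})$.

**Theorem 3.** $\text{co-DUAL}\in\mathrm{GC}(\log^2N/\log\log N,\mathrm{AC}^0)$.

| Resource | Best previous bound | This paper |
|---|---|---|
| Deterministic space | $\log^2N$ | $\Phi(N)$ |
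| Space, within time $2^{O(\Phi)}$ | $\mathrm{poly}(N)$ | $\Phi(N)$ |
| Guessed bits, $\mathrm{NC}^1$ or logspace check | $\log^2N$ | $\log^{3/2}N$ |
| Guessed bits, $\mathrm{TC}^0$ check | $\log^2N$ | $\log^2N/\log\log N$, with an $\mathrm{AC}^0$ check |

Space $o(\Phi)$ would give time $2^{o(\Phi)}$, and so would $o(\Phi)$ guessed bits with a polynomial-time check. Hence, under ETH, Theorem 1 is optimal up to a constant factor, and the exponent $3/2$ in Theorem 2 is optimal. Theorem 3 improves both parameters of the main theorem of [GM]. We do not obtain $O(\Phi)$ guessed bits and a $\mathrm{TC}^0$ check simultaneously.

### Method and credit

Committing a critical vertex together with its witness edge comes from Gaur [Ga] and [GM]. Three ideas come from [EGR]:

- following preferred values until a choice is forced;
- replacing several forced vertices by one edge when a completion fails;
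- using the witnesses of forced vertices of one value to predict those of the other value.

The main new ingredients are a sieve that leaves only $2^{O(s)}$ vertices whose values need describing (Section 4), and a way to replay this adaptive sieve in logarithmic depth (Section 5). No theorem of [EGR] is used.

## 2. Gaps and covers

Let $B=\lceil\log N\rceil$. We assume that $N$ is large, since finitely many instances can be hard-wired.

Write $\mathcal E^1=\mathcal G$ and $\mathcal E^0=\mathcal H$. A *gap* is an assignment $x:V\to\{0,1\}$ such that, for both $b$, every edge of $\mathcal E^b$ contains a vertex of value $b$. Equivalently, the ones of $x$ form a transversal of $\mathcal G$ containing no edge of $\mathcal H$.

By [GM, Lemma 2.3], the pair is dual if and only if both hypergraphs are simple, every edge of $\mathcal E^0$ meets every edge of $\mathcal E^1$, and there is no gap. The first two conditions are first-order, and so is the property of being a gap.

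We therefore assume that the intersection condition holds and that a gap exists. Our task is to find a short *advice* string from which a fixed decoder computes some gap. The verifier runs the decoder within its resource bounds and checks the output, so it is sound for every advice string. The processes below only prove that good advice exists. The decoder never has to make their choices itself.

We use the following terms.

- A partial assignment $\rho$ is *feasible* if it extends to a gap.
- An edge of $\mathcal E^b$ is *live* under $\rho$ if none of its vertices has value $b$.
- A vertex $v$ is *critical* in a gap $x$ if flipping it gives a non-gap. If $x_v=b$, this means that $v$ is the only vertex of value $b$ in some edge $E_v\in\mathcal E^b$. We call $E_v$ a *witness*.
- To *offer* $b$ to an unassigned vertex $v$ is to set $v=b$ if this keeps $\rho$ feasible. Otherwise we set $v=1-b$ and call $v$ *forced*.

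A forced vertex is critical in every gap extending the resulting assignment, because flipping it would show that the offer was feasible. Its witness was live at every moment before the vertex was assigned.

**Lemma 4 (covering).** Let $x$ be a gap. Let $A$ be a set of critical vertices of one value and $C$ a set of critical vertices of the other value, with fixed witnesses. Let $0<\alpha<1$, and let $q,q'$ be positive integers with
$$(1-\alpha)^q|A|<1,\qquad \alpha^{q'}|C|<1.$$
Then $A$ is covered by at most $q$ witnesses of vertices of $C$, or $C$ is covered by at most $q'$ witnesses of vertices of $A$.

*Proof.* For $v\in A$ and $u\in C$, the edges $E_v$ and $E_u$ meet. A common vertex must be $v$ or $u$, according to its value. Thus $v\in E_u$ or $u\in E_v$.

Suppose that for every nonempty $A'\subseteq A$, some $E_u$ with $u\in C$ contains at least an $\alpha$ fraction of $A'$. Then greedy covering gives the first alternative.

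Otherwise, fix an $A'$ for which this fails. Each $u\in C$ lies in $E_v$ for more than a $1-\alpha$ fraction of the $v\in A'$. By averaging, for every $C'\subseteq C$ some $E_v$ misses at most $\alpha|C'|$ vertices of $C'$. Greedy covering gives the second alternative. ∎

**The switch rule.** Suppose a feasible assignment is being extended, and at most $M$ vertices along the way are submitted to the following rule. Arbitrary feasible extensions may occur between submissions.

Put $q=\lfloor\log M\rfloor+1$. Offer 0 to each submitted vertex. After each offer, test whether the set $A$ of submitted vertices forced so far is covered by at most $q$ live edges of $\mathcal E^0$. At the first failure, call the current vertex the *pivot*, freeze $A$, and offer 1 to all later submissions.

**Lemma 5.** There are sets $U^1,U^0$, each a union of at most $q$ edges, with the following properties.

- A vertex submitted before the pivot has value 1 exactly when it lies in $U^1$. If there is no pivot, this holds for all submitted vertices.
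- A vertex submitted after the pivot has value 0 exactly when it lies in $U^0$.

*Proof.* Let $U^1$ be the cover from the last successful test, or $\varnothing$ if there was none. It contains all submitted ones before the pivot. It contains none of the submitted zeros before the pivot, since its edges were live.

Suppose there is a pivot. Extend the final assignment to a gap, and let $C$ be the set of submitted vertices forced after the pivot. Their witnesses were live when the test failed, so no $q$ of these witnesses cover $A$. By Lemma 4 with $\alpha=1/2$, at most $q$ witnesses of vertices of $A$ cover $C$. Their union $U^0$ contains no vertex of value 1 outside $A$. ∎

## 3. The first-order verifier: proof of Theorem 3

We use Ajtai's approximate counting theorem [Aj] in the following weak form. There is a first-order formula with built-in arithmetic which, given a set $X$ and a number $\theta$, accepts if $|X|>2\theta$ and rejects if $|X|\le\theta$. It uses no counting quantifiers.

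Let $V=\{1,\dots,n\}$, identify assignments with their sets of ones, and put $k=\lceil\sqrt B\rceil$. We maintain a set $I$ contained in some gap, starting with $I=\varnothing$. Write
$$P(I)=\{G\in\mathcal G:G\cap I=\varnothing\}.$$
If $P(I)$ is empty, then $I$ is a gap. Otherwise put $\theta=\lfloor|P(I)|/k\rfloor$ and perform the following round.

Start with the partial assignment that gives value 1 to $I$, and scan the other vertices in increasing order. Let $A$ be the set of vertices forced to 1 so far in this scan. At $v$, apply Ajtai's formula to $\theta$ and
$$\{G\in P(I\cup A):v\in G\}.$$
Offer 0 if it accepts and 1 if it rejects. Stop at the first vertex $u$ that is forced to 0.

Each vertex added to $A$ removes more than $|P(I)|/k$ edges from $P(I\cup A)$. Hence $|A|<k$.

The scanned values are first-order definable from $I,\theta,A,u$. Indeed, a scanned vertex $v\ne u$ has value 1 exactly when $v\in A$ or the formula, applied with $A\cap[1,v)$, rejects. If the scan reaches the end without stopping, we have therefore defined a gap.

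Otherwise let $X$ be a gap extending the current assignment. Choose witnesses $G_a\in\mathcal G$ for $a\in A$, and $H_u\in\mathcal H$ for $u$. Define
$$Y=(X\cap[1,u])\ \cup\ \Big((u,n]\setminus\bigcup_{a\in A}G_a\Big).$$
Then $Y\supseteq X$, and $Y\cap G_a=\{a\}$ for each $a\in A$. The set $Y$ is definable using fewer than $k$ further edge indices, so we are done if it is a gap.

If it is not, then $Y$ contains an edge $H\in\mathcal H$. Since $H$ meets every $G_a$, it contains $A$. Replace $I$ by
$$I'=I\cup(H\cap[1,u])\cup(H_u\setminus\{u\})\subseteq X.$$
Every edge in $P(I')$ avoids $I\cup A$. It also meets $H_u$, so it contains $u$. The formula rejected at $u$, and therefore
$$|P(I')|\le2\theta\le 2|P(I)|/k.$$

There are thus $O(B/\log B)$ rounds. The advice lists the triple $(H,H_u,u)$ of each completed round, and $O(k)$ numbers for the last round. Its length is $O(B^2/\log B)$.

The final $I$ is the union of the sets specified by these triples, so no iteration is needed to define it. The fields of the advice can be read with BIT. Hence one fixed first-order formula defines a gap from the advice. ∎

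## 4. The sieve

Identify $\Omega=V\sqcup\mathcal E^0\sqcup\mathcal E^1$ with $\{1,\dots,N\}$.

**Lemma 6 (samples).** Let $\Omega\supseteq X_0\supseteq\dots\supseteq X_j=X\neq\varnothing$ with $j\le B$, and let $d\ge1$. Let $\mathcal D$ be a family of at most $N^2$ subsets of $X$, each of size at least $|X|/d$. Then there is a set $R$ that meets every member of $\mathcal D$ and satisfies
$$|X_i\cap R|\le B^3d\,|X_i|/|X|\qquad(0\le i\le j).\tag{1}$$
Membership in $R$ is computable in $\mathrm{NC}^1$ from an $O(B)$-bit seed.

*Proof.* Put $m=\lceil|X|/d\rceil$ and take a prime $N<p\le2N$. For $(a,c)\in\mathbb Z_p^2$, let
$$R_{a,c}=\{y\in\Omega:(ay+c)\bmod p<\lceil100p/m\rceil\}.$$
For uniform $(a,c)$, the membership events are pairwise independent. Each has probability between $\min(1,100/m)$ and $101/m$. By Chebyshev's inequality, a fixed member of $\mathcal D$ is missed with probability at most $1/100$.

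We use two standard facts.

- The Margulis–Gabber–Galil graph on $\mathbb Z_p^2$ is 8-regular and is given by explicit affine maps. Its nontrivial normalized eigenvalues have absolute value at most $\gamma=5\sqrt2/8$ [HLW, Theorem 8.2].
- A random walk of length $\ell$ in this graph stays in a set of density $\beta$ with probability at most $(\beta+\gamma)^\ell$ [HLW, Theorem 3.6].

Let $R$ be the union of the sets $R_{a,c}$ along a random walk of length $20B$. It misses a fixed member of $\mathcal D$ with probability at most $0.9^{20B}\le N^{-3}$.

Also $\mathbb E|X_i\cap R|=O(Bd|X_i|/|X|)$. By Markov's inequality, each instance of (1) fails with probability $O(B^{-2})$. A union bound gives a suitable walk.

The seed consists of $m$ and the walk. Membership is a function of $O(B)$ bits that is computable in space $O(B)$. A lookup table therefore gives logspace-uniform $\mathrm{NC}^1$ circuits. ∎

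We call $X\cap R$ a *$d$-sample* of $X$. It has at most $B^3d$ elements.

The sieve has an integer parameter $s$ with $3\log B\le s\le B$. Put $Q=2^s$. The sieve starts from a feasible partial assignment $\rho$ and extends it. It maintains the set $F$ of unassigned vertices and two *pools* $P^b\subseteq\mathcal E^b$, initially $P^b=\mathcal E^b$.

A vertex is *$b$-rare* if it lies in fewer than $|P^b|/Q$ edges of $P^b$. When we sample from $F$, $P^0$ or $P^1$, the chain in Lemma 6 is the history of that set. The sieve also calls an *assigner*, which gives values to a specified block of vertices while preserving feasibility. We choose the assigner later.

If $F=\varnothing$, the sieve stops. If some $P^b=\varnothing$, it gives all of $F$ the value $1-b$ and stops. Otherwise it performs one of the following rounds and repeats.

**Commit round.** This round applies if some gap $x$ extending $\rho$ has a critical vertex $v\in F$ that is $b$-rare and has value $1-b$. Assign all vertices of $E_v\cap F$ as in $x$. Delete from $P^b$ the edges not containing $v$.

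**Sampling round.** This round applies otherwise.

1. For each $b$, choose a $Q$-sample $S^b$ of $P^b$ whose edges cover all vertices of $F$ that are not $b$-rare. Give value 1 to the vertices of $F$ not covered by $S^1$. Then give value 0 to the remaining vertices of $F$ not covered by $S^0$.
2. If $F$ is still nonempty, choose a $Q^5$-sample $W$ of $F$ that meets every set $E^0\cap E^1\cap F$ of size at least $|F|/Q^5$, where $E^b\in\mathcal E^b$. Pass the *block* $W$ to the assigner. Then delete from each $P^b$ the edges containing a vertex of $W$ of value $b$.

Since $B^3\le Q$, we have $|S^b|\le Q^2$ and $|W|\le Q^6$.

**Lemma 7.** For every assigner, the sieve keeps $\rho$ feasible and produces a gap after $O(B/s)$ rounds.

*Proof.* First, $P^b$ always contains all live edges of $\mathcal E^b$. This is clear in a sampling round. In a commit round, a deleted edge meets $E_v\setminus\{v\}$, whose vertices all have value $b$.

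Next we check that step 1 preserves feasibility. It proposes value $b$ only for $b$-rare vertices. Choose a gap extending $\rho$ that agrees with as many proposals as possible. If it disagreed at $v$, then $v$ would be critical, and a commit round would have applied.

If $P^b$ is empty, every edge of $\mathcal E^b$ already has a vertex of value $b$. Changing all vertices of $F$ to $1-b$ in any gap extending $\rho$ therefore leaves a gap. This justifies the stopping rule.

Each commit round shrinks a pool by a factor of at least $Q$, so there are $O(B/s)$ commit rounds.

Let $F_j$ be the set $F$ after step 1 of the $j$th sampling round. After step 2, no pair $(E^0,E^1)\in P^0\times P^1$ has a common vertex in $W$. So every such pair satisfies $|E^0\cap E^1\cap F_j|<|F_j|/Q^5$. The set $F_{j+1}\subseteq F_j$ is covered by the intersections of at most $Q^4$ such pairs. Hence $|F_{j+1}|\le|F_j|/Q$, and there are $O(B/s)$ sampling rounds. ∎

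## 5. Replaying the sieve in logarithmic depth

A direct simulation spends depth $O(B)$ on each round. We reduce the *total* depth to $O(B)$ by giving shorter names to elements as the sets shrink.

**Lemma 8.** Suppose the value given by the assigner to a block vertex $z$ is computable in $\mathrm{NC}^1$ from the instance, $z$, the round number and $t$ advice bits. Then the final gap is computable in $\mathrm{NC}^1$ from the instance, the initial assignment and $t+O(B^2/s)$ advice bits.

*Proof.* **Normal form.** Regard a commit round as one move. Regard a sampling round as up to three moves, which use $S^1$, $S^0$ and $W$ respectively. There are $T=O(B/s)$ moves, and $T\le B$. Let $Y_i=F\sqcup P^0\sqcup P^1$ after move $i$.

The advice records the type of each move, its seed or its triple $(b,v,E_v)$, and the final stopping case. This takes $O(TB)$ bits.

The sample used in move $i$ has the form $Z_i=Y_{i-1}\cap R_i$. Here $R_i$ is the set from Lemma 6, restricted to whichever of $V,\mathcal E^0,\mathcal E^1$ is being sampled. For a commit move put $R_i=\varnothing$. There are $\mathrm{NC}^1$ predicates $\varphi_i,\psi_{i,0},\psi_{i,1}$ such that, for $y\in Y_{i-1}$,
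$$y\in Y_i\iff\psi_{i,\beta}(y),\qquad\text{where }\ \beta=\bigvee_{z\in Z_i}\varphi_i(y,z).\tag{2}$$
They are obtained as follows.

- In a commit move, survival depends only on $y$ and $(b,v,E_v)$.
- In an $S^b$ move, $\varphi_i(y,z)$ says that vertex $y$ lies in edge $z$. Vertices survive when $\beta=1$, and edges always survive.
- In a $W$ move, $\varphi_i(y,z)$ says that $y=z$, or that $z\in y\in\mathcal E^b$ where $b$ is the value given to $z$. Elements survive when $\beta=0$.

**Names.** Let $w_j$ be the sum of the binary lengths of $|F|,|P^0|,|P^1|$ after move $j$. Then $3B+3\ge w_0\ge\dots\ge w_T\ge0$. For $j<i$ put $C_{i,j}=Y_j\cap R_i$, so that $C_{i,i-1}=Z_i$. By (1),
$$|C_{i,j}|\le2^{w_j-w_{i-1}+7s}.$$
Put $\ell_{i,j}=2(w_j-w_{i-1})+15s$.

Let $h$ be a random Toeplitz linear map over $\mathbb F_2$ from the binary codes of elements to strings of length $2w_0+15s$. It has an $O(B)$-bit description. The images of two distinct elements agree in their first $\ell$ bits with probability $2^{-\ell}$.

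Call the first $\ell_{i,j}$ bits of $h(y)$ the *$(i,j)$-name* of $y\in C_{i,j}$. The expected number of name collisions, summed over all sets $C_{i,j}$, is at most $T^22^{-s}<1$. Fix an $h$ with no collision, and add $h$ and $(w_j)$ to the advice.

For $y\in C_{i,j}$ with $j\ge1$, its $(i,j-1)$-name extends its $(i,j)$-name by
$$\delta_j=2(w_{j-1}-w_j)$$
bits. This number does not depend on $i$, and $\sum_j\delta_j=O(B)$.

**Tables.** Let $\chi$ range over all the predicates in (2), treating unary predicates as binary ones that ignore their second argument. For $i,i'>j$, define the bit
$$M_j^\chi(i,a;i',a')$$
to be 1 exactly when $a$ is the $(i,j)$-name of some $y\in C_{i,j}$, $a'$ is the $(i',j)$-name of some $z\in C_{i',j}$, and $\chi(y,z)$ holds. There are $2^{O(B)}$ such bits. Those with $j=0$ are computable in $\mathrm{NC}^1$ by a disjunction over all $y,z$.

For $i>j\ge1$, let $\mathrm{Surv}_j(i,a)$ say that $a$ is the $(i,j-1)$-name of an element that survives move $j$. The elements of $Z_j$ have $(j,j-1)$-names of length $15s$. So (2) gives
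$$\mathrm{Surv}_j(i,a)=M_{j-1}^{\psi_{j,\beta}}(i,a;i,a),\qquad
\beta=\bigvee_{a'\in\{0,1\}^{15s}}M_{j-1}^{\varphi_j}(i,a;j,a').$$
Since names are unique, we also have
$$M_j^\chi(i,a;i',a')=\bigvee_{e,e'\in\{0,1\}^{\delta_j}}
\Big(\mathrm{Surv}_j(i,ae)\wedge \mathrm{Surv}_j(i',a'e')\wedge M_{j-1}^\chi(i,ae;i',a'e')\Big).$$
With fan-in two, these formulas compute level $j$ from level $j-1$ in depth $O(s+\delta_j)$. All the tables are therefore computed in polynomial size and depth
$$O\Big(B+Ts+\sum_j\delta_j\Big)=O(B).$$

The wiring depends only on $N$ and the sequence $(w_j)$, and can be generated in logarithmic space. There are $2^{O(B)}$ nonincreasing sequences of the relevant length and range. We include one copy of the circuit for each sequence and let the advice select a copy. This gives a uniform family.

**Output.** By induction on $j$, an element $z$ lies in $C_{i,j}$ exactly when $z\in C_{i,0}$ and, for each $1\le k\le j$, $\mathrm{Surv}_k(i,\cdot)$ accepts the first $\ell_{i,k-1}$ bits of $h(z)$. This yields all the samples $Z_i$ in further depth $O(B)$.

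All tests (2) can now be evaluated in parallel. For each initially unassigned vertex, find the first move at which it leaves $F$. That move, or the stopping rule if there is no such move, determines its value. ∎

**Proof of Theorem 2.** Run the sieve from the empty assignment with $s=\lceil\sqrt B\rceil$. The assigner submits the vertices of each block, in increasing order, to a single instance of the switch rule.

At most $2^{7s}$ vertices are submitted. By Lemma 5, their values are determined by $O(s)$ edges, the position of the pivot and its value. This takes $O(sB)$ bits and is decodable in $\mathrm{NC}^1$. By Lemma 8, a gap is computable in $\mathrm{NC}^1$ from
$$O(sB+B^2/s)=O(B^{3/2})$$
advice bits. ∎

## 6. Optimal space

The last proof used Lemma 4 with $\alpha=1/2$. To save a further factor $\sqrt{\log B}$, we use it with $\alpha=B^{-0.05}$. This requires a set of forced vertices that is hard to cover, which the next lemma supplies at cost $o(\Phi)$.

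**Lemma 9.** Let $r=\lceil B^{0.1}\rceil$. There is a feasible partial assignment $\rho$, computable in space $O(B^{1.45})$ from $O(B^{1.45})$ advice bits, such that one of the following holds.

1. $\rho$ is a gap.
2. For some $b$, there is a set $A$ of at most $B$ vertices, all forced to $1-b$ during the construction of $\rho$, that is covered by no $r$-tuple of live edges of $\mathcal E^b$. Repetitions in a tuple are allowed.

*Proof.* Put
$$L=\lceil B^{0.75}\rceil,\qquad \sigma=\lceil B^{0.4}\rceil,\qquad K=2^\sigma.$$
Run the sieve from the empty assignment with $s=L$. It produces $O(B/L)$ blocks, each of size at most $2^{6L}$.

**The assigner.** Across all blocks, it maintains sets $A^0,A^1$ of vertices forced to 0 and 1 respectively, and a set of *submitted* vertices. All three sets start empty. Submitted vertices receive their values from a single instance of the switch rule with $M=K^5$.

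Let $\mathcal T^b$ be the set of $r$-tuples from $\mathcal E^b$ whose union contains $A^{1-b}$ and contains no submitted vertex of value $b$. These sets only shrink. Every tuple of live edges of $\mathcal E^b$ covering $A^{1-b}$ belongs to $\mathcal T^b$. As soon as some $\mathcal T^b$ is empty, stop the entire construction and take $A=A^{1-b}$.

Let $J$ be the unassigned part of the current block $W$. While $J\ne\varnothing$, perform an *epoch*, as follows.

Let $f_b(v)$ be the fraction of tuples in $\mathcal T^b$ whose union contains $v$. Choose a multiple $\theta$ of $2^{-8L}$ in $[1/(2K),1/K]$ such that
$$|f_b(v)-\theta|\ge2^{-8L-1}\quad\text{for all }v\in W\text{ and both }b.\tag{3}$$
This is possible because there are at least $2^{8L-\sigma-1}$ candidates and at most $2|W|$ are excluded. Call $v$ *$b$-light* if $f_b(v)<\theta$. The epoch has two parts.

**(a)** Go through the light vertices of $J$ in increasing order. Offer each vertex $v$ the least $b$ for which it is $b$-light. If $v$ is forced, add it to $A^{1-b}$ and end the epoch. In that case $\mathcal T^b$ shrinks by a factor of at least $K$.

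**(b)** If no vertex was forced and $J$ is still nonempty, submit a set $Z\subseteq J$ in increasing order. We choose $Z$ as follows.

Put $\Pi=|J||\mathcal T^0||\mathcal T^1|$. For a pair $\tau\in\mathcal T^0\times\mathcal T^1$, let $D_\tau$ be the set of vertices of $J$ lying in both unions. Take a prime $|J|<p\le2|J|$, choose $a,c\in\mathbb Z_p$ uniformly, and set
$$Z=\{v\in J:(a\cdot\mathrm{rank}_J(v)+c)\bmod p<K^4\}.$$
Then $\mathbb E|Z|\le K^4$. By Chebyshev's inequality, $|D_\tau|\Pr[D_\tau\cap Z=\varnothing]\le p/K^4$. By Markov's inequality we can therefore fix $a,c$ so that
$$|Z|\le3K^4,\qquad \sum_{\tau:\,D_\tau\cap Z=\varnothing}|D_\tau|\le6\Pi/K^4.\tag{4}$$

**The number of epochs.** A pair $\tau$ survives part (b) only if $D_\tau\cap Z=\varnothing$. Let $\Pi'$ be the value of $\Pi$ at the next execution of (b) in the same block. At that time, every vertex of $J$ has $f_0,f_1\ge1/(2K)$. Double counting and (4) give
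$$\Pi'/(4K^2)\le6\Pi/K^4,\qquad\text{so}\qquad \Pi'\le\Pi/K.$$

The total decrease in $\log(|\mathcal T^0||\mathcal T^1|)$, while both sets are nonempty, is at most $2rB$. In each of the $O(B/L)$ blocks, $\log|J|$ starts at no more than $6L$. Hence (b) is executed $O(rB/\sigma)$ times.

The same bound holds for epochs ended by a forced vertex in (a). Any other epoch finishes a block. In total there are
$$O(rB/\sigma)=O(B^{0.7})$$
epochs. It follows that $|A^0|,|A^1|\le B$ and that at most $K^5$ vertices are submitted. So the construction ends in case 1 or case 2.

**Decoding.** We use the standard composition of space-bounded transducers, which recomputes intermediate bits on demand. The space bounds add, provided each includes the logarithms of that transducer's input and output lengths.

The state consists of $\rho$, the two pools, the current block, $A^0$, $A^1$ and the submitted set. It has $O(N)$ bits. Each sieve round, apart from the work of the assigner, updates the state using $O(B)$ space and advice. The covers from Lemma 5 take $O(\sigma B)$ advice bits in total. It remains to simulate the epochs cheaply.

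Cut the epochs of each block into *segments*. Start a new segment whenever, at the start of an epoch, $|\mathcal T^0||\mathcal T^1|$ is less than $2^{-L}$ times its value at the start of the current segment. There are $O(rB/L)=O(B^{0.35})$ segments.

Fix a segment and a value $b$. Let $\mathcal T_*$ be the set $\mathcal T^b$ at the start of the segment, and let $m=|\mathcal T_*|$. We construct a list of at most $M_0=2^{27L}$ tuples that determines $b$-lightness throughout the segment.

If $m\le M_0$, list all of $\mathcal T_*$. Otherwise take a prime $m<p\le2m$ and uniform $a,c\in\mathbb Z_p$. Rank the tuples of $\mathcal T_*$ from 0 to $m-1$, and list those with ranks
$$(ak+c)\bmod p,\qquad k=1,\dots,M_0,$$
discarding ranks that are at least $m$. For $D\subseteq\mathcal T_*$, let $n_D$ count the list entries in $D$. Pairwise independence gives
$$\Pr\Big[\,\big|n_D/M_0-|D|/p\big|>2^{-10L}\Big]\le2^{-7L}.$$

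For each epoch of the segment, apply this to $\mathcal T^b$ and, for each $v\in W$, to the set of tuples in $\mathcal T^b$ covering $v$. These sets were defined without reference to the list. There are at most $B(2^{6L}+1)<2^{7L}$ of them. So some choice of $a,c$ makes all the estimates accurate.

At the start of each epoch, $|\mathcal T^b|/p\ge2^{-L-1}$. Thus the ratio of the two counts estimates $f_b(v)$ to within $2^{-9L+3}<2^{-8L-1}$. By (3), it determines $b$-lightness exactly. (Keeping thresholds away from the estimated values is a device also used by Saks and Zhou [SZ].)

The two lists are specified by $O(rB)$ advice bits. By enumerating tuples, a transducer using space $O(rB)$ produces from the state a table of size $2^{O(L)}$. The table indexes the vertices of $W$ by their ranks and records:

- the current value and status of each vertex of $W$;
- its membership in the two covers of the switch rule;
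- the intersection of $W$ with the union of each listed tuple.

Within the segment, new conditions on tuples involve only vertices of $W$. So the table determines which listed tuples remain in $\mathcal T^b$.

Each epoch is now a transformation of this table that uses $O(L)$ space and $O(L)$ advice bits. The advice gives $\theta$, the rank of the vertex forced in (a) or the seed for (b), and the position and value of the pivot relative to this epoch. At the end of the segment, one more transducer copies the changes into the state.

Both the total space and the total advice length are
$$O\Big(\frac BL\cdot B+\sigma B+\frac{rB}{L}\cdot rB+\frac{rB}{\sigma}\cdot L\Big)=O(B^{1.45}).\qquad∎$$

**Proof of Theorem 1.** Take $\rho$ from Lemma 9. If it is a gap, its advice suffices. Otherwise take $b$ and $A$ from case 2. Run a fresh sieve from $\rho$ with
$$s=\big\lceil\sqrt{B\log B}\,\big\rceil,$$
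using the assigner that offers $1-b$ to every block vertex. Let $C$ be the set of block vertices forced to $b$. Then $|C|\le2^{7s}$.

We claim that, among block vertices, membership in $C$ is described by $O(s/\log B)$ edges. This is trivial if $C$ is empty. Otherwise apply Lemma 4 to the final gap with
$$\alpha=B^{-0.05},\qquad q=r,\qquad q'=\lfloor140s/\log B\rfloor+1.$$
Its hypotheses hold because $(1-\alpha)^r|A|\le Be^{-B^{0.05}}<1$ and $\alpha^{q'}2^{7s}<1$.

The witnesses of the vertices of $C$ were live under $\rho$. So the first alternative of Lemma 4 would contradict Lemma 9. Hence $C$ is covered by at most $q'$ witnesses of vertices of $A$. Outside $A$, all vertices in these witnesses have value $b$. A block vertex therefore has value $b$ exactly when it lies in one of them, which proves the claim.

By Lemma 8, the final gap is computable in logarithmic space from $\rho$ and
$$O\Big(\frac{sB}{\log B}+\frac{B^2}{s}\Big)=O(\Phi(N))$$
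advice bits. Composing this with the decoder of Lemma 9 gives a verifier with $O(\Phi(N))$ advice bits and $O(B^{1.45})$ space.

Finally, a deterministic machine can try all advice strings in space $O(\Phi(N))$. It runs the decoder on each with a space limit and a step counter, and outputs the first gap it finds. Together with the first-order tests of Section 2, this decides DUAL and solves the stated search problem. Its running time is $2^{O(\Phi(N))}$. ∎
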